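\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{theorem-intr}{Theorem}
\newtheorem{corollary-intr}{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{corollary}{Corollary}[subsection]
\newtheorem{definition}{Definition}[subsection]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Hy}{\mathbb{H}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[On Huber's theorem in higher dimensions]{On Huber's theorem for locally conformally flat manifolds with asymptotically nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Huber type theorem in all dimensions $n\geq 3$ with no assumption on topology, holonomy or volume. A complete manifold that is locally conformally flat outside a compact set and has asymptotically nonnegative Ricci curvature is conformal to a complete manifold that is flat outside a compact set. In particular it has finite topological type, and its ends are orbifold punctures or parabolic cusps. The decay condition on the Ricci lower bound is sharp. The result extends the finite point compactification theorem of \cite{MQ22} for manifolds with nonnegative Ricci curvature outside a compact set, in which a conformal immersion into the sphere is assumed.
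\end{abstract}

\maketitle

\section{Introduction}

Huber \cite{Hu57} proved that a complete open surface whose Gauss curvature has integrable negative part is conformal to a closed surface with finitely many punctures. The search for a counterpart in higher dimensions is a main geometric motivation for the study of singularities of $n$-superharmonic and $p$-superharmonic functions in \cite{MQ21, MQ22, LMQZ}. There is an immediate obstruction: for $n\geq 3$ the flat manifold $\mathbb{T}^{n-1}\times\R$ has no finite point conformal compactification. For this reason Huber type theorems usually assume that the manifold is a domain in a closed manifold, is immersed in the sphere, or satisfies a Sobolev inequality. Huber's conclusion, however, can also be put as follows: the surface is conformal to a complete surface that is flat outside a compact set. We show that in this form the conclusion holds in all dimensions, without any of these assumptions.

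\subsection{On the conformal structure at infinity}

Let $(M^n,g)$ be complete and connected, and let $r$ be the distance from a point $o$. Following \cite{Ab85}, the Ricci curvature is called \emph{asymptotically nonnegative} if
\begin{equation}\label{Equ:ANR}
\Ric\geq-\lambda(r)g\quad\text{and}\quad\int_0^\infty t\lambda(t)\,dt<\infty
\end{equation}
for a continuous nonincreasing function $\lambda\geq0$. On a surface this implies Huber's hypothesis. Our main result is

\begin{theorem-intr}\label{Thm:main-intr}
Let $(M^n,g)$, $n\geq3$, be complete and locally conformally flat outside a compact set. If its Ricci curvature is asymptotically nonnegative, then $g$ is conformal to a complete metric that is flat outside a compact set.
\end{theorem-intr}

The integral condition in \eqref{Equ:ANR} cannot be weakened.

\begin{theorem-intr}\label{Thm:sharp-intr}
Let $n\geq 3$ and let $\lambda\geq 0$ be continuous and nonincreasing with $\int_0^\infty t\lambda(t)dt=\infty$. Then there is a complete locally conformally flat $n$-manifold with $\Ric\geq-\lambda(r)g$ that has infinitely many ends.
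\end{theorem-intr}

Since the converse of Theorem \ref{Thm:main-intr} is trivial, we obtain a characterization.

\begin{corollary-intr}
For a conformal class that is locally conformally flat outside a compact set, the following are equivalent:
\begin{enumerate}
\item it contains a complete metric of asymptotically nonnegative Ricci curvature;
\item it contains a complete metric with $\Ric\geq0$ outside a compact set;
\item it contains a complete metric that is flat outside a compact set.
\end{enumerate}
\end{corollary-intr}

\subsection{On the topology and finite point compactifications}

Eschenburg and Schroeder \cite{ES87} classified the flat ends of complete manifolds. In particular each of them has a neighborhood diffeomorphic to the product of a closed manifold and a half-line. Theorem \ref{Thm:main-intr} therefore classifies the ends of $M$ conformally, and gives

\begin{corollary-intr}
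A manifold as in Theorem \ref{Thm:main-intr} is diffeomorphic to the interior of a compact manifold with boundary.
\end{corollary-intr}

The proof of Theorem \ref{Thm:main-intr} also shows that parabolic cusps are the only obstruction to a finite point compactification by an orbifold.

\begin{theorem-intr}\label{Thm:orbifold-intr}
Let $(M^n,g)$ be as in Theorem \ref{Thm:main-intr}. Assume either that the M\"obius holonomy outside some compact set contains no parabolic transformation, or that $\vol B(x,r(x)/2)\geq c\,r(x)^n$ for some $c>0$. Then $M$ is conformal to a closed orbifold with finitely many points removed. If $M$ admits a conformal immersion into $\Sn$, then the immersion is an embedding that omits only finitely many points.
\end{theorem-intr}

The closest earlier result is that of Ma and Qing \cite{MQ22}. For $\Ric\geq0$ outside a compact set, they obtained the last assertion of Theorem \ref{Thm:orbifold-intr} for domains in $\Sn$, and for immersions when $n\geq5$. They also showed that $\Ric^-\in L^{n/2}$ allows infinitely many ends. For two-sided integral bounds or $Q$-curvature, on domains or under a Sobolev inequality, see \cite{CQY00, CH02, CL21}. Locally conformally flat manifolds with $\Ric\geq0$ everywhere were classified in \cite{Zh94, CH06}, and their asymptotics are studied in \cite{MQ21, Ma26}. In that case the developing map is injective and the splitting theorem applies to the universal cover. Neither is available under \eqref{Equ:ANR}. Without conformal flatness, the topology is finite when the sectional curvature is asymptotically nonnegative \cite{Ab85}, but can be infinite even when $\Ric>0$ \cite{SY89}.

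The main difficulty in Theorem \ref{Thm:main-intr} is collapse at infinity. We first show that, along a geodesic going to infinity, the natural normalizations of the developing map trace a quasi-geodesic in hyperbolic space, unless the geodesic runs in a thin neck. From this we deduce that a loop which is short compared with $r$ stays short as it is moved outward (Theorem \ref{Thm:short}). Each ray then either ends in a puncture or carries short parabolic loops, and these loops determine a flat structure.

\subsection{Organization}
Section \ref{Sec:developing} contains the estimates for developing maps and short loops. In Section \ref{Sec:ends} we identify punctures and cusps and prove Theorem \ref{Thm:main-intr}, and then Theorems \ref{Thm:orbifold-intr} and \ref{Thm:sharp-intr}.

\section{On developing maps under a lower Ricci bound}\label{Sec:developing}

Throughout this section $(M,g)$ is noncompact and satisfies the assumptions of Theorem \ref{Thm:main-intr}.

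\subsection{Definitions and basics}

Choose a compact smooth domain $M_0$ around $o$ such that $g$ is locally conformally flat near $\overline{M\setminus M_0}$. This set has finitely many components, and it suffices to treat one noncompact component $U$. Let $\pi:N\to U$ be the universal cover, $\Gamma$ its deck group, and $\Phi:N\to\Sn$ the developing map. Thus $\Phi$ is a conformal immersion and $\Phi\circ\sigma=\hat\sigma\circ\Phi$ for $\sigma\in\Gamma$, where $\hat\sigma$ is a M\"obius transformation. We call $\sigma$ \emph{parabolic} if $\hat\sigma$ has exactly one fixed point in $\Sn$. We lift $g$ and $r$ to $N$ and use the length distance $d$ of $N$.

Let $R_*=\max_{M_0}r$. Since $\lambda$ is monotone, $t^2\lambda(t)\to0$. Fix $R_0\geq100(R_*+1)$ such that
$$
t^2\lambda(t)\leq10^{-4}\ \text{ for } t\geq R_0/10\quad\text{and}\quad\int_{R_0/10}^\infty t\lambda(t)\,dt\leq1.
$$
From each point with $r>R_*$ there is a geodesic along which $r$ decreases to $R_*$ with unit speed. All shortest paths used below stay in $\{r>R_*\}$, so they are geodesics in the interior of $N$. The Bishop--Gromov comparison of Jacobians, the Laplacian comparison and the segment inequality need the curvature bound only along the minimizing geodesics involved, and we use them in this form.

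\begin{definition}
A pair $(z,s)\in N\times\R$ is \emph{admissible} if $R_0\leq s\leq r(z)$. Its \emph{volume ratio} is
$$
\Theta(z,s)=s^{-n}\vol B(z,s/10).
$$
Two admissible pairs are \emph{adjacent} if $d(z,z')+|s-s'|\leq10^{-3}\min\{s,s'\}$. A minimizing unit speed geodesic $\gamma$ is \emph{outgoing} if all pairs $(\gamma(s),s)$ are admissible, and \emph{radial} if moreover $r(\gamma(s))=s$. A \emph{ray} is a radial geodesic defined on $[R_0,\infty)$.
\end{definition}

Minimizing geodesics from $o$ lift to radial geodesics. For an admissible pair we have $\Ric\geq-10^{-2}s^{-2}$ on $B(z,0.9s)$. Hence $\Theta\leq C$ and
\begin{equation}\label{Equ:doubling}
\vol B(w,\delta s)\geq c\,\Theta(z,s)(\delta s)^n\quad\text{for } w\in B(z,s/10),\ \delta\leq1/10.
\end{equation}
So adjacent pairs have comparable volume ratios. Two pairs $(\gamma(s),s)$ and $(\gamma(s'),s')$ on an outgoing geodesic are joined by a chain of at most $C(1+|\log(s'/s)|)$ adjacent pairs. Unless stated otherwise, positive constants $c$ and $C$ depend only on $n$ and on the lower bound $\theta$ for volume ratios that is in force.

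We regard $\Sn$ as the boundary of the hyperbolic space $\Hy\subset\R^{n+1,1}$. A point $P\in\Hy$ determines a round metric $g_P$ on $\Sn$. It also determines a Euclidean structure on $\R^{n+1,1}$, and so a Hilbert--Schmidt norm $|K|_P$ on the Lie algebra $\mathfrak{so}(n+1,1)$ of conformal vector fields. Lengths and norms change at most by the factor $e^{d(P,P')}$ when $P$ is replaced by $P'$. If $P_t$ is a unit speed geodesic from $\xi_-$ to $\xi_+$, the root space decomposition gives
\begin{equation}\label{Equ:roots}
|K|_{P_t}^2=a_-^2e^{-2t}+a_0^2+a_+^2e^{2t},
\end{equation}
where $a_\pm$ is a fixed multiple of the $g_{P_0}$-length of $K(\xi_\pm)$. We also use that triangles in $\Hy$ are thin, and the Morse lemma: a quasi-geodesic lies within bounded Hausdorff distance of the geodesic with the same endpoints \cite[Chapter III.H]{BH99}.

\subsection{The developing map along minimizing geodesics}

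The following lemma combines the second variation of length with Nehari's method \cite{Ne49}, which Osgood and Stowe \cite{OS90} extended to conformal immersions.

\begin{lemma}\label{Lem:nehari}\quad
\begin{enumerate}
\item If $(z,s)$ is admissible, then $\Phi$ is injective on $B(z,s/4)$.
\item There is $\beta>0$ such that, if $\gamma$ is outgoing on $[s_0,s_1]$ with $s_1\geq24s_0$, then for every $P\in\Hy$ the $g_P$-lengths of $\Phi\circ\gamma$ on $[2s_0,3s_0]$ and on $[s_1/4,s_1/2]$ have product at most $C(s_0/s_1)^\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=e^{2u}\Phi^*g_P$. For $z_0\in N$ let
$$
y(z)=e^{(u(z)+u(z_0))/2}\,|\Phi(z)-\Phi(z_0)|,
$$
with the chordal distance of $g_P$. Where $y>0$, the metric $y^{-4}g$ is flat by stereographic projection. The transformation law of the Schouten tensor $A=\frac1{n-2}(\Ric-\frac{R}{2(n-1)}g)$ then gives
$$
\nabla^2y+\tfrac12Ay=y^{-1}(|\nabla y|^2g-dy\otimes dy)\geq0.
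$$
Let $\gamma$ be a minimizing geodesic along which $\Ric\geq-\Lambda$ for a function $\Lambda\geq0$. Since $R\geq\Ric(\gamma',\gamma')-(n-1)\Lambda$ and $\frac{2n-3}{4(n-2)}\leq\frac34$,
$$
\tfrac12A(\gamma',\gamma')\leq\frac{2n-3}{4(n-2)}\,\frac{\Ric(\gamma',\gamma')}{n-1}+\frac{\Lambda}{4(n-2)}
\leq q:=\frac34\,\frac{\Ric(\gamma',\gamma')+\Lambda}{n-1}+\frac\Lambda4 .
$$
So $q\geq0$, and $y''+qy\geq0$ along $\gamma$ wherever $y>0$. By the second variation of length,
\begin{equation}\label{Equ:index}
\int q\psi^2\leq\frac34\int\psi'^2+\int\Lambda\psi^2
\end{equation}
for Lipschitz functions $\psi$ vanishing at the endpoints.

For (1), suppose that two distinct points of $B(z,s/4)$ have the same image, and let $z_0$ be one of them. Join them by a minimizing geodesic. It has length at most $s/2$, and we can take $\Lambda=10^{-2}s^{-2}$. Between $z_0$ and the next zero of $y$ we have $\int y'^2\leq\int qy^2$. This contradicts \eqref{Equ:index} and Wirtinger's inequality.

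For (2), take $\Lambda(s)=10^{-4}s^{-2}$. Hardy's inequality $\int\psi^2s^{-2}\leq4\int\psi'^2$ and \eqref{Equ:index} give
\begin{equation}\label{Equ:index2}
\int(\psi'^2-q\psi^2)\geq\frac18\int\psi'^2\geq\frac1{32}\int\psi^2s^{-2}.
\end{equation}
Let $a\in[2s_0,3s_0]$ and $z_0=\gamma(a)$, and solve $w''+qw=0$ with $w(a)=0$, $w'(a)=1$. By \eqref{Equ:index2}, $w$ is positive, and hence concave, on $(a,s_1]$. Since $y'(a^+)=1$, Sturm comparison gives $y\geq w$ there.

A piecewise linear $\psi$ equal to $1$ on $[a,2a]$ shows that $\int_a^{2a}q\leq3/a$. So $w'\geq1/2$ on $[a,7a/6]$, and $H(s)=\int_a^sw^2t^{-2}dt$ satisfies $H(2a)\geq ca$. Now let $a\leq s\leq s_1/2$ and take $\psi=\chi w$ on $[a,2s]$, where $\chi=1$ on $[a,s]$ and $\chi$ decreases linearly to $0$ at $2s$. The left side of \eqref{Equ:index2} equals $\int\chi'^2w^2$, so
$$
\frac1{32}H(s)\leq s^{-2}\int_s^{2s}w^2\leq4(H(2s)-H(s)).
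$$
Thus $H(2s)\geq2^\beta H(s)$ with $2^\beta=129/128$. Iterating, and then using the first inequality at $s=s_1/4$, we get $\max w^2\geq cs_0s_1(s_1/s_0)^\beta$. By concavity $w\geq\frac18\max w$ on $[s_1/4,s_1/2]$. Therefore, for $s$ in this interval,
$$
e^{-u(\gamma(a))}e^{-u(\gamma(s))}\leq4y(\gamma(s))^{-2}\leq\frac{C}{s_0s_1}\Big(\frac{s_0}{s_1}\Big)^\beta .
$$
Since $e^{-u}$ is the speed of $\Phi\circ\gamma$, integration in $a$ and $s$ proves (2).
\end{proof}

\subsection{$n$-capacity and the volume ratio}

We begin with the spherical cap argument of \cite{Zo67, MRV71}. Identify $\Sn$ with $\R^n\cup\{\infty\}$ and let $S_\tau=\{|x|=\tau\}$.

\begin{lemma}\label{Lem:spheres}
Let $V$ be open in the interior of $N$ and let $\omega\geq0$ be continuous on $V$. There is a function $F\geq0$ with $\int_0^\infty F^n\frac{d\tau}\tau\leq C\int_V\omega^ndv_g$ and the following property. Suppose that $f$ is locally Lipschitz on $V$ with $|\nabla f|\leq\omega$, that $z\in V\cap\Phi^{-1}(S_\tau)$, and that $\{x\in V:|f(x)-f(z)|\leq F(\tau)\}$ is compact. Then this set contains a hypersurface through $z$ which $\Phi$ maps diffeomorphically onto $S_\tau$.
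\end{lemma}

\begin{proof}
Write $g=e^{2u}\Phi^*|dx|^2$ and set $F(\tau)^n=C\tau\int_{V\cap\Phi^{-1}(S_\tau)}(e^u\omega)^n$, using Euclidean area. Consider the largest open cap in $S_\tau$ centered at $\Phi(z)$ on which $\Phi$ has an inverse branch $\Psi$ through $z$ with values in $V$. By Morrey's inequality on caps, the oscillation of $f\circ\Psi$ is at most $F(\tau)$. So $\Psi$ takes values in a compact set and extends along every meridian. By maximality the cap is $S_\tau$ minus a point. As $n-1\geq2$, $\Psi$ extends across that point.
\end{proof}

Next we show that a small volume ratio forces a neck.

\begin{lemma}\label{Lem:neck}
There are $\kappa\in(0,10^{-4})$ and $\theta_1>0$, depending only on $n$, with the following property. If $\gamma$ is outgoing on $[0.9s,1.1s]$ and $\Theta(\gamma(s),s)\leq\theta_1$, then every $z\in B(\gamma(s),100\kappa s)$ is within $\kappa s$ of $\gamma$. If moreover $\gamma$ is radial, then
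\begin{enumerate}
\item every such $z$ with $r(z)=s$ satisfies $d(z,\gamma(s))\leq2\kappa s$;
\item every $\sigma\in\Gamma$ with $d(\gamma(s),\sigma\gamma(s))\leq\kappa s$ has finite order.
\end{enumerate}
\end{lemma}

\begin{proof}
Scale so that $s=1$, and suppose that $\varrho=d(z,\gamma)\geq\kappa$. Let $v_3=\gamma(1.05)$ and $v_4=\gamma(0.95)$. The excess estimate of Abresch and Gromoll \cite{AG90} gives
$$
d(z,v_3)+d(z,v_4)-d(v_3,v_4)\leq C\varrho^{\frac n{n-1}}\leq\varrho/4
$$
once $\kappa$ is fixed small. Let $v_1$ and $v_2$ be the points at distance $\varrho/4$ from $z$ on minimizing geodesics from $z$ to $v_4$ and $v_3$ respectively. The triangle $zv_3v_4$ is now divided into four arcs $v_1v_2$, $v_2v_3$, $v_3v_4$, $v_4v_1$, and opposite arcs are at distance at least $\varrho/4\geq\kappa/4$ from each other.

Choose coordinates with $\Phi(v_4)=\infty$ and let $x_i=\Phi(v_i)$. Recall the Teichm\"uller ring estimate \cite[Section 11]{Va71}: two disjoint continua containing $\{a,b\}$ and $\{b',\infty\}$, with $|b'-a|\leq|b-a|$, form a condenser of $n$-capacity at least $c(n)$. With $a=x_2$ and $\{b,b'\}=\{x_1,x_3\}$, it applies to the images of one pair of opposite arcs, say $J$ and $J'$. The function $\min\{1,4d(\cdot,J)/\kappa\}$ equals $1$ on $J'$ and near $\partial B(\gamma(1),1/10)$. By Lemma \ref{Lem:nehari}(1) it defines a test function on $\Sn$. Conformal invariance of the $n$-energy gives $\Theta(\gamma(1),1)\geq c(n)(\kappa/4)^n$, and we take $\theta_1$ smaller than this number.

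For (1), if $d(z,\gamma(s'))\leq\kappa s$, then $|s'-s|=|r(\gamma(s'))-r(z)|\leq\kappa s$. For (2), it follows from (1) by induction that $d(\gamma(s),\sigma^k\gamma(s))\leq2\kappa s$ for all $k\geq 1$, and $\Gamma$ acts properly discontinuously.
\end{proof}

\begin{lemma}\label{Lem:monotone}
If $\gamma$ is outgoing on $[s_0,s_1]$, then $\Theta(\gamma(s_1),s_1)\leq C(n)\,\Theta(\gamma(s_0),s_0)$.
\end{lemma}

\begin{proof}
We may assume that $\Theta(\gamma(s),s)\leq\theta_1$ on $[s_0,s_1]$, because otherwise we can stop at the first time when $\Theta\geq\theta_1$ and use $\Theta\leq C$. We may also assume that $s_1\geq100s_0$. Let $x=\gamma(2s_0)$ and
$$
\mathcal{T}=\bigcup_{2s_0\leq s\leq s_1/2}\overline{B}(\gamma(s),2\kappa s).
$$
By Lemma \ref{Lem:neck}, a point of $\partial\mathcal{T}$ either lies in $B(x,s_0/10)$ or is farther than $s_1/3$ from $x$. So every shortest path from a point of $B'=B(\gamma(s_1/4),\kappa s_1/4)$ to $x$ stays in $\mathcal{T}\cup B(x,s_0/10)$. On this set $r\geq\frac12(s_0+d(x,\cdot))$. Since $\int_0^\infty t\lambda(\frac{s_0+t}2)dt\leq4$, the comparison Jacobian along these geodesics lies between $t^{n-1}$ and $Ct^{n-1}$. Contracting $B'$ toward $x$ by the factor $s_0/(10s_1)$, we obtain $\vol B'\leq C(s_1/s_0)^n\vol B(x,s_0/10)$. The lemma follows from \eqref{Equ:doubling}.
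\end{proof}

\subsection{Quasi-geodesics in hyperbolic space}

For an admissible pair $(z,s)$, choose a minimizing geodesic from $z$ and let $z_0,z_1,z_2$ be its points at distances $0$, $s/200$, $s/100$ from $z$. Let $P(z,s)\in\Hy$ be the point for which the three images $\Phi(z_i)$ are equally spaced on a great circle. We make the choices equivariantly, so that $P(\sigma z,s)=\hat\sigma P(z,s)$.

\begin{lemma}\label{Lem:separation}
Suppose that $\Theta(z,s)\geq\theta$, and let $x,x'\in B(z,s/20)$ with $d(x,x')\geq\delta s$. Then the $g_{P(z,s)}$-distance between $\Phi(x)$ and $\Phi(x')$ is at least $c(n,\theta,\delta)>0$.
\end{lemma}

\begin{proof}
Assume that $s=1$ and $\delta\leq10^{-3}$. Use stereographic coordinates for $g_{P(z,s)}$ with $\Phi(x)=0$, and suppose that $\epsilon=|\Phi(x')|$ is small. Two of the points $z_i$, which we call $w$ and $w'$, satisfy $|\Phi|>1/2$. Apply Lemma \ref{Lem:spheres} with $V=B(z,1/10)$ and $\omega=1$. There is $\tau\in(\epsilon,1/2)$ with $F(\tau)<\zeta:=C|\log2\epsilon|^{-1/n}$, and we may assume that $\zeta<\delta/8$. Some $v\in B(z,1/20)$ has $|\Phi(v)|=\tau$. Taking $f=d(v,\cdot)$, we see that $S_\tau$ lifts into $B(v,\zeta)$. By Lemma \ref{Lem:nehari}(1), this lift separates $\{x,x'\}$ from $\{w,w'\}$ in $B(z,1/4)$.

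One point of each pair, say $x$ and $w$, is at distance at least $\delta/2$ from $v$. Then every minimizing geodesic from $x$ to $B(w,\delta/4)$ crosses $B(v,\zeta)$. So it first spends length at least $\zeta$ in $B(v,2\zeta)$, at distance at least $\delta/4$ from $x$. Comparing Jacobians in polar coordinates at $x$, we find
$$
c\,\theta\delta^n\leq\vol B(w,\delta/4)\leq C(n,\delta)\,\zeta^{-1}\vol B(v,2\zeta)\leq C(n,\delta)\,\zeta^{n-1}.
$$
This bounds $\zeta$, and hence $\epsilon$, from below.
\end{proof}

\begin{corollary}\label{Cor:quasi}
If $\Theta(z,s)\geq\theta$ and $(z',s')$ is adjacent to $(z,s)$, then $d(P(z,s),P(z',s'))\leq C$. If $\gamma$ is outgoing on $[s_0,s_1]$ and $\Theta(\gamma(s_1),s_1)\geq\theta$, then $P(s)=P(\gamma(s),s)$ satisfies
\begin{equation}\label{Equ:quasi}
\beta\log\frac{s'}s-C\leq d(P(s),P(s'))\leq C\log\frac{s'}s+C\quad\text{for } s_0\leq s\leq s'\leq s_1 .
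\end{equation}
\end{corollary}

\begin{proof}
By Lemma \ref{Lem:separation}, the three points of $\Sn$ that define $P(z',s')$ are uniformly separated in $g_{P(z,s)}$. This gives the first assertion. By Lemma \ref{Lem:monotone} the volume ratios along $\gamma$ are at least $c\theta$, and the upper bound in \eqref{Equ:quasi} follows. For the lower bound, apply Lemma \ref{Lem:nehari}(2) on $[s,s']$ with $P=P(s)$. By Lemma \ref{Lem:separation} and the upper bound, the first length is at least $c$ and the second is at least $ce^{-d(P(s),P(s'))}$.
\end{proof}

\subsection{Short loops}

\begin{definition}
Let $\eta\leq1/2$. An element $\sigma\in\Gamma\setminus\{1\}$ is \emph{$\eta$-short} at an admissible pair $(z,s)$ if $d(z,\sigma z)\leq\kappa s$ and $\hat\sigma=\exp K$ with $|K|_{P(z,s)}\leq\eta$.
\end{definition}

Here $K=\log\hat\sigma$ is given by the usual power series. So it does not depend on the pair, and it vanishes at every fixed point of $\hat\sigma$. Since $\Gamma$ acts freely, Lemma \ref{Lem:nehari}(1) shows that
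\begin{equation}\label{Equ:no-fixed}
\hat\sigma\text{ has no fixed point in }\Phi(B(z,s/20)).
\end{equation}
In particular $K\neq0$. Only finitely many elements are short at a given pair.

\begin{lemma}\label{Lem:short-basic}
There is $\eta_0=\eta_0(n,\theta)>0$ such that the following hold for pairs with $\Theta\geq\theta$.
\begin{enumerate}
\item If $\sigma$ is short at one pair of a continuous path of pairs, and $|K|_{P(z,s)}\leq\eta_0$ along the path, then $\sigma$ is short at all of them.
\item If $\sigma$ is $\eta$-short and $j\eta\leq\eta_0$, then $\sigma^j$ is $j\eta$-short.
\item The elements that are $\eta_0$-short at one pair generate a nilpotent group.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{Lem:separation}, for small $\eta_0$ the inequalities $d(z,\sigma z)<s/20$ and $|K|_{P(z,s)}\leq\eta_0$ imply $d(z,\sigma z)\leq\kappa s$. This gives (1) by continuity and (2) by induction. Part (3) is the Zassenhaus argument. The commutator of two $\eta_0$-short elements with logarithms $K$ and $K'$ moves $z$ by at most $4\kappa s$, and its logarithm has norm at most $C|K||K'|\leq\frac12\min\{|K|,|K'|\}$. So it is trivial or short. There are finitely many short elements, so all iterated commutators of large weight are trivial.
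\end{proof}

The next lemma is the heart of the paper. Its Step 3 is a quantitative form of the local splitting argument with which Cai \cite{Ca91} counted ends.

\begin{lemma}\label{Lem:slow}
For every $L\geq L_0(n,\theta)$ there are $\eta_L>0$ and $R_L$ with the following property. Let $\gamma$ be outgoing on $[t,Lt]$, with $t\geq R_L$ and $\Theta(\gamma(Lt),Lt)\geq\theta$. If $\sigma$ is $\eta_L$-short at $(\gamma(t),t)$, then
$$
|K|_{P(\gamma(Lt),Lt)}\leq L^{\beta/2}|K|_{P(\gamma(t),t)}.
$$
\end{lemma}

\begin{proof}
Suppose not. Let $T=Lt$, $x=\gamma(T)$ and $b=T-d(x,\cdot)$, so that $r\geq b$. Choose $R_L\geq 8R_0$ so large that $\lambda(t/8)\leq T^{-2}$. If $b(z)\geq t/2$, a minimizing geodesic from $z$ to $x$, parametrized by $b$, is outgoing. Hence $\Theta(z,b(z))\geq c\theta$ by Lemma \ref{Lem:monotone}. Put
$$
P_z=P(z,b(z))\quad\text{and}\quad\ell(z)=|K|_{P_z}.
$$
By \eqref{Equ:quasi}, $\ell\leq L^C\eta_L$ on $\{b\geq t/2\}$. So by the choice of $\eta_L$ we can make $\ell$ as small as we wish, and $\sigma$ is short at all the pairs $(z,b(z))$. The constants below do not depend on $L$.

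\medskip\noindent{\bf Step 1.} We select a point where $\sigma$ is nearly shortest. Choose $y$ with $a=b(y)\geq t$ at which $\ell\,b^{-\beta/4}$ is at most twice its infimum over $\{b\geq t\}$. Then
\begin{equation}\label{Equ:selection}
\ell(z)\geq\tfrac12\,(b(z)/a)^{\beta/4}\ell(y)\quad\text{whenever } b(z)\geq t.
\end{equation}
Taking $z=\gamma(t)$ gives $\ell(y)\leq2L^{\beta/4}\ell(\gamma(t))\leq2L^{-\beta/4}\ell(x)$. So $d(P_y,P_x)\to\infty$ as $L\to\infty$, and by \eqref{Equ:quasi} also $T/a\to\infty$.

Let $\xi$ be the endpoint of the hyperbolic ray from $P_y$ through $P_x$, and use \eqref{Equ:roots} along this ray. Take $z$ on a minimizing geodesic from $y$ to $x$ with $b(z)=Qa$. By \eqref{Equ:selection}, \eqref{Equ:quasi} and the Morse lemma,
$$
\tfrac12Q^{\beta/4}\ell(y)\leq\ell(z)\leq C(\ell(y)+Q^Ca_+).
$$
For a large constant $Q$ this yields $a_+\geq c\,\ell(y)$. Now fix a small constant $\eta'$ and let $\tau=\sigma^j$, where $\eta'\leq j\ell(y)\leq2\eta'$. Then $d(y,\tau y)\leq\kappa a$ and $d(P_y,\hat\tau P_y)\leq1$, while $\hat\tau$ moves $\xi$ by at least $c\eta'-C\eta'^2\geq c$ in $g_{P_y}$. It follows that the segment $[P_x,\hat\tau P_x]$ passes within $C$ of $P_y$.

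\medskip\noindent{\bf Step 2.} We locate the midpoint $m$ of a shortest path from $x$ to $x'=\tau x$. Since $d(x,x')\leq2(T-a)+\kappa a$, we have $a':=b(m)\geq a/2$. The two halves of the path are outgoing geodesics $\gamma_1,\gamma_2:[a',T]\to N$ from $m$ to $x$ and $x'$. They give quasi-geodesics from $P_m$ to $P_x$ and $\hat\tau P_x$. Since triangles are thin, $P(\gamma_i(s),s)$ is within $C$ of $P_y$ for some $i$ and $s$. Let $z=\gamma_1(s)$ if $i=1$, and $z=\tau^{-1}\gamma_2(s)$ if $i=2$. Then $b(z)=s$, and $\ell(z)\leq C\ell(y)$ because $\hat\tau$ commutes with $K$. By \eqref{Equ:selection}, $s\leq Ca$. Hence $a/2\leq a'\leq s\leq Ca$ and $d(P_m,P_y)\leq C$. By Step 1,
\begin{equation}\label{Equ:through}
d(P_x,\hat\tau P_x)\geq d(P_x,P_m)+d(P_m,\hat\tau P_x)-C.
\end{equation}

\medskip\noindent{\bf Step 3.} We claim that, for any given $Q'$, we have $r(m)\geq Q'a'$ when $L$ is large. The excess
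$$
e=d(x,\cdot)+d(x',\cdot)-d(x,x')\geq0
$$
satisfies $r\geq a'-e/2$, and it does not increase along shortest paths to $x$ or $x'$. So such paths starting in $\{e<3a'/2\}$ stay in $\{r\geq t/8\}$, where $\Ric\geq-T^{-2}$. By the Laplacian comparison,
$$
\Delta e\leq C/T\quad\text{on }\{e<3a'/2\}\cap B(m,T/4).
$$
Let $z\in B(m,T/8)$ with $e(z)\leq a'$, and let $d(z,w)\leq a'/20$. Then $B(w,a'/10)$ lies in the above set, and $e\geq e(w)/2$ on $B(w,e(w)/100)$. On the annulus between these balls, compare $e$ with a multiple of $d(w,\cdot)^{-n}-(a'/10)^{-n}$, a function whose Laplacian is at least $n\,d(w,\cdot)^{-n-2}$. The maximum principle gives
$$
\Big(\frac{e(w)}{a'}\Big)^{n+1}\leq C\Big(\frac{e(z)}{a'}+\frac{a'}T\Big).
$$
Start from $e(m)=0$ and iterate. Since $a'/T\to0$, we get $e\leq a'$ on $B(m,Q'a')$ for large $L$. So $r\geq a'/2>R_*$ on this ball. As $r$ decreases to $R_*$ with unit speed along some geodesic from $m$, the claim follows.

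\medskip\noindent{\bf Step 4.} Let $s=Q'a'/2$. By Step 3, $r\geq s$ on the geodesic between $\gamma_1(s)$ and $\gamma_2(s)$, which has length at most $2s$. So the pairs $(\gamma_1(s),s)$ and $(\gamma_2(s),s)$ are joined by a chain of adjacent pairs of bounded length. Therefore the two points $P(\gamma_i(s),s)$ are within $C$ of each other, with $C$ independent of $Q'$. They lie within $C$ of $[P_m,P_x]$ and $[P_m,\hat\tau P_x]$ respectively, at distance at least $\beta\log Q'-C$ from $P_m$. Hence
$$
d(P_x,\hat\tau P_x)\leq d(P_x,P_m)+d(P_m,\hat\tau P_x)-2\beta\log Q'+C.
$$
For large $Q'$ this contradicts \eqref{Equ:through}.
\end{proof}

\begin{theorem}\label{Thm:short}
For each $\theta>0$ there are $\eta_1>0$, $C_1$ and $R_1$ with the following property. Let $\gamma$ be outgoing on $[t,T]$, with $t\geq R_1$ and $\Theta(\gamma(T),T)\geq\theta$. If $\sigma$ is $\eta$-short at $(\gamma(t),t)$ and $\eta\leq\eta_1$, then $\sigma$ is $C_1\eta$-short at $(\gamma(s),s)$ for all $s\in[t,T]$.
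\end{theorem}

\begin{proof}
Let $P(s)=P(\gamma(s),s)$, $\ell(s)=|K|_{P(s)}$ and $\varsigma(s)=d(P(t),P(s))$. Use \eqref{Equ:roots} on the geodesic from $P(t)$ to $P(T)$. By \eqref{Equ:quasi} and the Morse lemma, $\ell(s)$ is comparable to $a_-e^{-\varsigma(s)}+a_0+a_+e^{\varsigma(s)}$, and $\varsigma(Ls)-\varsigma(s)\geq\beta\log L-C$. If $\ell(s)/\ell(t)$ is large, the last term dominates. So there is $C_2>1$ such that
$$
\ell(s)\geq C_2\ell(t)\ \text{ and }\ Ls\leq T\quad\Longrightarrow\quad\ell(Ls)\geq C_2^{-1}L^\beta\ell(s).
$$
Fix $L$ such that $L^{\beta/2}>C_2$ and Lemma \ref{Lem:slow} applies with the bound $c\theta$ given by Lemma \ref{Lem:monotone}. Suppose that $s=2^kt$ is the first dyadic multiple of $t$ with $\ell(s)\geq C_2\ell(t)$. Then $\ell\leq C\eta$ on $[t,s]$, so $\sigma$ is $\eta_L$-short at $(\gamma(s),s)$ if $\eta_1$ is small. Lemma \ref{Lem:slow} now forces $T<Ls$. Whether or not such an $s$ exists, we conclude that $\ell\leq C_1\eta$ on $[t,T]$. Lemma \ref{Lem:short-basic}(1) completes the proof.
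\end{proof}

\section{On the structure of ends and applications}\label{Sec:ends}

We keep the notation of Section \ref{Sec:developing}. For a ray $\gamma$, the collapse of $M$ along $\pi\circ\gamma$ is measured by
$$
\nu(s)=\#\{\sigma\in\Gamma:d(\gamma(s),\sigma\gamma(s))\leq\kappa s/2\}.
$$

\subsection{Punctures}

Let $d_h$ be the distance of the metric $h=r^{-2}g$ on $N$.

\begin{definition}
A ray $\gamma$ is \emph{tame} if, for some $T\geq R_0$, the function $z\mapsto d_h(z,\gamma(r(z)))$ is bounded on the component $W$ of $\{r>T\}$ that contains $\gamma((T,\infty))$.
\end{definition}

In this case $r$ is proper on $\overline W$, and $\overline W$ has exactly one end. The stabilizer $\Gamma_W$ preserves a nonempty compact set, so it is finite. We call the corresponding end of $M$ tame as well.

\begin{lemma}\label{Lem:puncture}
If $\gamma$ is tame, then $\Phi$ maps a neighborhood of the end of $\overline W$ diffeomorphically onto a punctured ball. The corresponding end of $M$ is conformal to the end of $\R^n/\Gamma_W$, where $\Gamma_W$ acts as a subgroup of $O(n)$.
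\end{lemma}

\begin{proof}
By the Bonnet--Myers argument, the pullback of a round metric is not complete at the end of $\overline W$. So there is a curve $\alpha:[0,\infty)\to W$ along which $r\to\infty$ and $\Phi$ has a limit. Choose coordinates in which the limit is $0$. We may assume that $\Phi(\alpha(0))\neq0$.

By \eqref{Equ:ANR}, $M$ has at most Euclidean volume growth, and the same holds for $W$ because $\Gamma_W$ is finite. Hence $f=\log\log r$ has finite $n$-energy on $W$. Apply Lemma \ref{Lem:spheres} with $V=W$ and $\omega=(r\log r)^{-1}$, and choose $\tau_j\downarrow0$ with $F(\tau_j)\leq1$. Let $O_j$ be the component of $\{|\Phi|>\tau_j\}\subset N$ containing $\alpha(0)$, and let $t_j$ be the last time at which $\alpha$ lies in $\overline{O_j}$. The sets $O_j$ exhaust the connected set $N\setminus\Phi^{-1}(0)$, so $t_j\to\infty$. For large $j$ we obtain a hypersurface $\Sigma_j\subset\partial O_j$ through $\alpha(t_j)$ that is mapped diffeomorphically onto $S_{\tau_j}$, and $\min_{\Sigma_j}r\to\infty$.

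Since $N$ is simply connected, $\Sigma_j$ separates it. One side contains $O_j$. The other side $D_j$ contains $\alpha((t_j,\infty))$. Any compact connected set containing $\alpha(0)$ misses $D_j$ for large $j$. So $D_j\subset W$, and after passing to a subsequence the $D_j$ form a decreasing basis of neighborhoods of the unique end of $\overline W$. Attach the balls $\{|x|\geq\tau_j\}$ and $\{|x|\leq\tau_{j+1}\}$ to $\overline{D_j}\setminus D_{j+1}$. This gives a closed connected manifold on which $\Phi$ extends to a local diffeomorphism to $\Sn$, hence to a diffeomorphism. Therefore $\Phi$ maps $D_1$ diffeomorphically onto $\{0<|x|<\tau_1\}$.

It follows that $\Gamma_W$ acts faithfully on $\Sn$ and fixes $0$. After an inversion it is a finite group of similarities of $\R^n$, and so is conjugate to a subgroup of $O(n)$.
\end{proof}

\begin{proposition}\label{Prop:tame}
A ray $\gamma$ is tame if $\inf_s\Theta(\gamma(s),s)=0$ or if $\nu$ is bounded.
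\end{proposition}

\begin{proof}
In the first case $\Theta(\gamma(s),s)\to0$ by Lemma \ref{Lem:monotone}. By Lemma \ref{Lem:neck}(1), the continuous function $d(z,\gamma(r(z)))/r(z)$ omits the value $3\kappa$ when $r(z)$ is large. So $\gamma$ is tame.

Assume now that $\Theta(\gamma(s),s)\geq\theta>0$ and that $\nu$ is bounded. For large $t$ we work in the metric $t^{-2}g$ and set $\rho=r/t$. Let $\mathcal{K}_D$ be the $h$-ball of radius $D$ about $\gamma(t)$. On it $e^{-D}\leq\rho\leq e^D$ and $\Ric\geq-o(1)$. Here $o(1)$ refers to $t\to\infty$ with the other parameters fixed, and constants $C_D$ may depend on $D$, $\theta$ and $\sup\nu$. We will find $D_0=D_0(n,\theta)$ such that, for every $D$ and all large $t$,
\begin{equation}\label{Equ:gap}
\mathcal{K}_{D-1}\cap\{\rho=1\}\subset\mathcal{K}_{D_0}.
\end{equation}
Then $d_h(z,\gamma(r(z)))$ omits the value $D_0+1$ when $r(z)$ is large, so $\gamma$ is tame.

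\medskip\noindent{\bf Step 1.} Following Cheeger and Colding \cite{CC96}, we construct on any $\mathcal{K}_{D'}$ a vector field $X$ with
\begin{equation}\label{Equ:field}
\int_{\mathcal{K}_{D'}}\big(|X-\rho\nabla\rho|^2+|\nabla X-\mathrm{Id}|^2\big)=o(1).
\end{equation}
Let $(n-1)\varphi''=\lambda\varphi$ with $\varphi(0)=0$ and $\varphi'(0)=1$. By \eqref{Equ:ANR}, $\varphi'(s)$ and $\varphi(s)/s$ have the same finite positive limit. On $(M\setminus\{o\},g)$ the measure $\mu=(n-1)\varphi'(r)/\varphi(r)-\Delta r$ is nonnegative, and
$$
-\operatorname{div}(\varphi(r)^{1-n}\nabla r)=\varphi(r)^{1-n}\mu .
$$
Testing with cutoff functions of $r$ shows that $\int_{\{r>1\}}r^{1-n}d\mu<\infty$. The ball $\mathcal{K}_{2D}$ is covered by $C_D$ balls of radius $\kappa/4$, each containing at most $\nu(t)$ points of the orbit of $\gamma(t)$. So $\pi$ is at most $C_D$-to-one on $\mathcal{K}_D$. Consequently the measure $\Delta(\rho^2/2)-n$ has total variation $o(1)$ on every $\mathcal{K}_D$.

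Cover $\mathcal{K}_{D'}$ by a bounded number of balls $B_i$ of radius $e^{-D'}/100$. Solve $\Delta f_i=n$ in $4B_i$ with boundary values $\rho^2/2$. The $f_i$ are uniformly bounded, by comparison with a negative power of the distance from a nearby point outside $4B_i$. Integration by parts and the Poincar\'e inequality give $\|f_i-\rho^2/2\|_{W^{1,2}(4B_i)}=o(1)$. So $|\nabla f_i|^2-2f_i$ is $o(1)$ in $L^1$. Integrate Bochner's formula
$$
\tfrac12\Delta(|\nabla f_i|^2-2f_i)=|\nabla^2f_i-\mathrm{Id}|^2+\Ric(\nabla f_i,\nabla f_i)
$$
against a cutoff function with bounded Laplacian \cite[Theorem 6.33]{CC96}. This gives $\int_{2B_i}|\nabla^2f_i-\mathrm{Id}|^2=o(1)$. Now $X=\sum_i\chi_i\nabla f_i$ satisfies \eqref{Equ:field}, where $\{\chi_i\}$ is a uniformly Lipschitz partition of unity subordinate to $\{2B_i\}$.

\medskip\noindent{\bf Step 2.} We show that most pairs of points are joined by geodesics that stay away from $\rho=0$. For $x,z\in\mathcal{K}_{D+1}$ let
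$$
E(x,z)=\rho(x)+\rho(z)-d(x,z),
$$
and fix a small $\delta>0$. A shortest path from $x$ to $z$ lies in $\{\rho\geq E/2\}$. If $E>\delta$, it therefore lies in some $\mathcal{K}_{D'}$ with $D'=D'(D,\delta)$. In this case write $z=\exp_xv$ along the path. Let $a=\rho\nabla\rho(x)$, and let $a'$ be the parallel transport of $\rho\nabla\rho(z)$ to $x$. The segment inequality \cite[Theorem 2.11]{CC96} bounds the integral, over all these pairs, of the line integrals of $|\nabla X-\mathrm{Id}|$ by a constant times $\int_{\mathcal{K}_{D'}}|\nabla X-\mathrm{Id}|$. By \eqref{Equ:field}, all pairs with $E>\delta$ outside a set of measure $o(1)$ satisfy $|a'-a-v|\leq\delta$. Call the pairs satisfying both inequalities \emph{regular}.

For a regular pair, $|a|+|a'|-|a'-a|\leq2E$. So the angle between $a'$ and $-a$ is at most $C_D\sqrt E$. It follows that $v$ is within $C_D\sqrt E$ of the line $\R a$, and that
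$$
|\nabla_zE|=\Big|\frac{a'}{|a'|}-\frac v{|v|}\Big|\leq C_D\sqrt E .
$$
The Jacobian of $\exp_x$ at $v$ is at most $2$. Hence, for each $x$ and $\delta'>0$,
\begin{equation}\label{Equ:tube}
\vol\{z:(x,z)\text{ is regular and }E(x,z)<\delta'\}\leq C_D\,\delta'^{\frac{n-1}2}.
\end{equation}
The constant depends only on $n$ if we restrict to $\rho(x),\rho(z)\in[0.9,1.1]$.

Let $\chi=\min\{1,(E/\delta-1)^+\}$. For $x\in\mathcal{K}_D$ we have $\chi(x,\cdot)=1$ on $B(x,\rho(x)/10)$. Apply the $L^1$ Poincar\'e inequality \cite{Bu82} along chains of balls, and then the last two estimates with $\delta'=2\delta$. We obtain
\begin{equation}\label{Equ:visible}
\iint_{\mathcal{K}_D\times\mathcal{K}_D}(1-\chi)\leq C_D\iint_{\mathcal{K}_D\times\mathcal{K}_{D+1}}|\nabla_z\chi|\leq C_D\,\delta^{\frac{n-2}2}+o(1).
\end{equation}

\medskip\noindent{\bf Step 3.} Let $z_0\in\mathcal{K}_{D-1}$ with $\rho(z_0)=1$. The ball $B(z_0,1/10)$ has volume at least $1/C_D$, and $B=B(\gamma(t),1/10)$ has volume at least $\theta$. Since $n\geq3$, the right side of \eqref{Equ:visible} is as small as we wish if $\delta$ is small and then $t$ is large. So there is $x\in B(z_0,1/10)$ such that $(x,z)$ is regular for at least half of the points $z\in B$. By \eqref{Equ:tube}, one of these points has $E(x,z)\geq\delta_0:=c(n)\theta^{2/(n-1)}$. The geodesic from $x$ to $z$ has length at most $2.2$ and lies in $\{\rho\geq\delta_0/2\}$. This proves \eqref{Equ:gap} with $D_0=1+5/\delta_0$.
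\end{proof}

\subsection{Parabolic loops}

We need an elementary fact about similarities.

\begin{lemma}\label{Lem:similarity}
A nilpotent group of Euclidean similarities that is generated by elements with fixed points has a common fixed point.
\end{lemma}

\begin{proof}
We use induction on the dimension. If the group is not trivial, let $\zeta$ be a nontrivial central element. Suppose first that $\zeta$ has fixed points. They form a proper invariant affine subspace. By orthogonal projection each generator has a fixed point in this subspace, and the induction hypothesis applies. Otherwise $\zeta$ is an isometry with $w=\lim_k\zeta^k(x)/k\neq0$. The linear part of each generator fixes $w$. Having a fixed point, each generator then preserves the function $\langle x,w\rangle$. But $\zeta$ does not, which is a contradiction.
\end{proof}

\begin{lemma}\label{Lem:parabolic}
If a ray $\gamma$ is not tame, then for every $\eta>0$ there are arbitrarily large $t$ such that some parabolic element is $\eta$-short at $(\gamma(t),t)$.
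\end{lemma}

\begin{proof}
By Proposition \ref{Prop:tame}, $\Theta(\gamma(s),s)\geq\theta>0$ for all $s$, and $\nu(s_j)\to\infty$ for some $s_j\to\infty$. Let $P(s)=P(\gamma(s),s)$. By Corollary \ref{Cor:quasi}, the elements counted by $\nu(s_j)$ move $P(s_j)$ by at most $C$. The M\"obius transformations with this property form a compact set. So a quotient $\sigma_j$ of two of these elements is $\eta_j$-short at $(\gamma(s_j),s_j)$, with $\eta_j\to0$. By Theorem \ref{Thm:short}, for large $j$ it is $C_1\eta_j$-short at $(\gamma(s),s)$ for all $s\geq s_j$. The quasi-geodesic $P(s)$ converges to a point $\xi\in\Sn$, and \eqref{Equ:roots} shows that $K_j=\log\hat\sigma_j$ vanishes at $\xi$. Thus the $\hat\sigma_j$ are similarities of $\R^n=\Sn\setminus\{\xi\}$.

Suppose that $\hat\sigma_j$ has a fixed point in $\R^n$ for all large $j$. By Lemmas \ref{Lem:short-basic}(3) and \ref{Lem:similarity}, any finitely many of them have a common fixed point. Since the fixed sets are affine subspaces, all of them fix one point $\xi'$. By \eqref{Equ:roots}, $|K_j|_P$ is constant along the geodesic from $\xi'$ to $\xi$. The points $P(s)$, $s\geq R_0$, lie within a distance of this geodesic that is independent of $j$. So $\sup_s|K_j|_{P(s)}\to0$. By Lemma \ref{Lem:short-basic}(1), the $\sigma_j$ are short at the fixed pair $(\gamma(R_0),R_0)$, with nonzero norms tending to $0$. This is impossible. Hence infinitely many $\sigma_j$ are parabolic.
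\end{proof}

\begin{proposition}\label{Prop:decomposition}
The manifold $U$ has finitely many tame ends. Let $U_c$ be the complement of a union of neighborhoods of these ends. There is $\theta_*=\theta_*(n)>0$ such that, for every $\eta>0$ and every $z\in\pi^{-1}(U_c)$ with $r(z)$ sufficiently large, we have $\Theta(z,r(z))\geq\theta_*$ and some parabolic element is $\eta$-short at $(z,r(z))$.
\end{proposition}

\begin{proof}
Let $\gamma$ be radial on $[R_0,T]$, and let a parabolic element $\sigma$ be $\eta$-short at $(\gamma(t),t)$, where $\eta$ is small, $t$ is large and $t\leq T/2$. We claim that
\begin{equation}\label{Equ:persist}
\Theta(\gamma(T),T)\geq\theta_*\quad\text{and}\quad\sigma\text{ is $C\eta$-short at }(\gamma(T),T).
\end{equation}
Since $\sigma$ has infinite order, Lemma \ref{Lem:neck}(2) gives $\Theta(\gamma(t),t)>\theta_1$. If $\Theta(\gamma(s),s)=\theta_1$ for some $s\in[t,T/2]$, then $\sigma$ is short at $(\gamma(s),s)$ by Theorem \ref{Thm:short}, contrary to Lemma \ref{Lem:neck}(2). So $\Theta(\gamma(T/2),T/2)>\theta_1$, and hence $\Theta(\gamma(T),T)\geq\theta_*:=c(n)\theta_1$. Another application of Theorem \ref{Thm:short} proves \eqref{Equ:persist}.

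Now consider a sequence of minimizing geodesics from $o$ into $U$ whose lengths tend to infinity or are infinite. After passing to a subsequence, they have radial lifts $\gamma_k$ that converge to a ray $\gamma$. If $\gamma$ is tame, then for large $k$ the geodesic $\gamma_k$ enters the corresponding set $W$ and stays there. If $\gamma$ is not tame, choose $t$ and a parabolic $\sigma$ by Lemma \ref{Lem:parabolic}. By Corollary \ref{Cor:quasi} and Lemma \ref{Lem:short-basic}(1), $\sigma$ is $C\eta$-short at $(\gamma_k(t),t)$ for large $k$. So \eqref{Equ:persist} holds at all points $\gamma_k(T)$ with $T\geq2t$.

In the second case $\gamma_k$ is not a tame ray, since $\sigma$ would belong to a finite stabilizer. So there cannot be a sequence of rays going to distinct tame ends. The remaining assertion follows by applying the same alternative to geodesics from $o$ to a divergent sequence in $U_c$, for which the first case does not occur.
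\end{proof}

\subsection{The Huber type theorem}

We can now prove Theorem \ref{Thm:main-intr}, which we restate.

\begin{theorem}
Let $(M^n,g)$, $n\geq3$, be complete and locally conformally flat outside a compact set, and assume \eqref{Equ:ANR}. Then $g$ is conformal to a complete metric that is flat outside a compact set.
\end{theorem}

Tame ends are settled by Lemma \ref{Lem:puncture}. For the other ends the proof has four steps. In Step 1 the parabolic loops give a similarity structure. In Steps 2 and 3 we use maximal Euclidean balls, as in Fried's work \cite{Fr80}, to cover a neighborhood of infinity by half-spaces. In Step 4 we rule out dilations.

\begin{proof}
Fix a small $\eta>0$, and remove from $M$ the interior of a large compact smooth domain. By Proposition \ref{Prop:decomposition}, each of the finitely many noncompact components $E$ of what remains is either a neighborhood of a single tame end, or satisfies the conclusion of that proposition at all its points. It suffices to find, in the second case, a flat conformal metric outside a compact subset of $E$ in which divergent curves have infinite length. The conformal factor can then be extended over the rest of $M$. Let $\tilde E\subset N$ be a component of $\pi^{-1}(E)$, with stabilizer $\Gamma_E$.

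\medskip\noindent{\bf Step 1.} High powers of two parabolic transformations with different fixed points generate a free group. By Lemma \ref{Lem:short-basic}(3), all parabolic elements that are $\eta_0$-short at $(z,r(z))$ therefore have the same fixed point. An $\eta$-short element is $\eta_0$-short at nearby points. So this fixed point is constant on $\tilde E$, and it is invariant under $\Gamma_E$. We place it at $\infty$. By \eqref{Equ:no-fixed}, $\tilde E$ lies in $N'=\operatorname{int}N\setminus\Phi^{-1}(\infty)$. The group $\Gamma_E$ acts on $(N',\Phi^*|dx|^2)$ by homotheties.

An open subset of $N'$ is a \emph{flat ball} or a \emph{flat half-space} if $\Phi$ maps it diffeomorphically onto a Euclidean ball or half-space. If two such sets meet, then $\Phi$ is injective on their union, because their images have connected intersection. No open set is mapped diffeomorphically onto $\R^n$. Indeed such a set would be complete, hence equal to the connected set $N\setminus\Phi^{-1}(\infty)$, which has boundary points. So each $z\in N'$ is the center of a largest flat ball $B_z$, whose radius $\delta(z)$ is finite and locally $1$-Lipschitz.

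Let $\sigma$ be parabolic and $\eta'$-short at $(z,s)$, where $z\in\tilde E$, $s=r(z)$ and $\eta'\leq\eta$. Then $\hat\sigma$ is a Euclidean isometry with positive minimal displacement. Let $\varrho$ be the height of $P=P(z,s)$ in the upper half-space model. By Lemma \ref{Lem:separation}, $\Phi(B(z,s/40))$ contains a $g_P$-ball of radius $c$ about $\Phi(z)$, and by \eqref{Equ:no-fixed} it omits $\infty$. So $\Phi(z)$ is within $C\varrho$ of the foot of $P$, and $B(z,s/40)$ contains a flat ball of radius $c\varrho$ about $z$. With Lemma \ref{Lem:nehari}(1) we conclude that
\begin{equation}\label{Equ:small}
\sigma z\in B_z\quad\text{and}\quad|\hat\sigma x-x|\leq C\eta'\big(\delta(z)+|x-\Phi(z)|\big)\ \text{ for all }x\in\R^n.
\end{equation}
We assume that $C\eta<1/2$ here.

\medskip\noindent{\bf Step 2.} For $z\in\tilde E$, some radius of $B_z$ has no endpoint in $N'$. Parametrize it as $z(t)$, $0<t\leq\delta(z)$, where $t$ is the distance to the missing endpoint. Then $\delta(z(t))=t$. We claim that this radius meets $\partial\tilde E$.

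Otherwise each $z(t)$ has a parabolic $\eta$-short element $\sigma_t$. By \eqref{Equ:small}, $\hat\sigma_t$ moves $\Phi(z(t'))$ by less than $t'/2$ for all $t'\geq t$. So the curve $t'\mapsto\sigma_tz(t')$, which starts in $B_z$, stays in $B_z$. It ends at $\sigma_tz$, which lies in the closed concentric ball of half the radius. By proper discontinuity there are only finitely many distinct $\sigma_t$. But the minimal displacement of $\hat\sigma_t$ is positive and at most $t/2$. This contradiction proves the claim.

\medskip\noindent{\bf Step 3.} Say that a parabolic $\sigma\in\Gamma$ with fixed point $\infty$ is \emph{attached} to a flat half-space $H$ if $\sigma H\cap H\neq\emptyset$. Call $H$ \emph{good} if it has attached elements whose linear parts are arbitrarily close to the identity.

Let $z_k\in\tilde E$ with $r(z_k)\to\infty$, and let $w_k\in\partial\tilde E$ be a point on the radius from Step 2. Then
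$$
\Phi(z_k)=\Phi(w_k)+(\delta(z_k)-\delta(w_k))e_k
$$
for a unit vector $e_k$. After applying elements of $\Gamma_E$ and passing to a subsequence, we have $w_k\to w$ and $e_k\to e$. For large $k$ the balls $B_{z_k}$ contain $w$, so the corresponding inverse branches of $\Phi$ agree wherever two of them are defined. If $\delta(z_k)$ had a finite limit point, the balls would subconverge to a flat ball and the $z_k$ to its center, which is impossible. So $\delta(z_k)\to\infty$, and the balls converge to a flat half-space $H$ with
$$
\Phi(H)=\{x:\langle x-\Phi(w),e\rangle>-\delta(w)\}.
$$
For large $k$, $H$ contains the flat ball of radius $\delta(z_k)/2$ about $z_k$. By Proposition \ref{Prop:decomposition}, \eqref{Equ:small} holds at $z_k$ with $\eta'\to0$. Thus $H$ is good.

Let $\mathcal{U}$ be the union of all good half-spaces. It is open and $\Gamma_E$-invariant, and we have shown that it contains all points of $\tilde E$ where $r$ is large.

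\medskip\noindent{\bf Step 4.} We claim that an element $\alpha\in\Gamma_E$ preserving a component of $\mathcal{U}$ is an isometry of $\Phi^*|dx|^2$.

Suppose that two flat half-spaces $H$ and $H'$ meet. Their images do not cover $\R^n$, so $\Phi(H\cap H')=\Phi(H)\cap\Phi(H')$ contains an open cone. Let $\sigma$ be attached to $H$. If its linear part is within some $\epsilon(H,H')>0$ of the identity, then $\hat\sigma$ maps a far point $\Phi(x)$ of the cone into the cone, where $x\in H\cap H'$. Since $\Phi$ is injective on $H\cup\sigma H$, it follows that $\sigma x\in H\cap H'$. So $\sigma$ is attached to $H'$.

Now let $H$ be a good half-space in the given component, and join $\alpha H$ to $H$ by a finite chain of overlapping half-spaces. We obtain $\epsilon\in(0,1/2)$ such that an element attached to $\alpha H$, with linear part within $\epsilon$ of the identity, is attached to $H$. Choose $\sigma$ attached to $H$ with such a linear part. By induction, all $\sigma_k=\alpha^k\sigma\alpha^{-k}$, $k\geq0$, are attached to $H$.

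If the claim fails, we may assume that $\hat\alpha$ has dilation factor $\mu<1$, and we take its fixed point as the origin. Then $|\hat\sigma_kx-x|\leq\epsilon|x|+|\hat\sigma(0)|$ for all $k$. So a point far along an inner normal of $H$ is mapped by all $\sigma_k$ into a fixed compact subset of $H$. But the $\sigma_k$ are distinct, as their minimal displacements are proportional to $\mu^k$. This contradicts proper discontinuity and proves the claim.

By the claim, we can multiply $\Phi^*|dx|^2$ by a constant on each component of $\mathcal{U}$ so that it becomes $\Gamma_E$-invariant. It then descends to a flat conformal metric outside a compact subset of $E$. The function $\delta$, rescaled in the same way, descends to a locally $1$-Lipschitz function. By Step 3, every divergent sequence in $E$ has a subsequence with lifts $z_k$ that lie in one good half-space and satisfy $\delta(z_k)\to\infty$. So this function tends to infinity, and every divergent curve has infinite length.
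\end{proof}

\subsection{Finite point compactifications and sharpness}

\begin{proof}[Proof of Theorem \ref{Thm:orbifold-intr}]
If there are no parabolic elements, every ray is tame by Lemma \ref{Lem:parabolic}. Under the volume assumption, the inequality
$$
\nu(s)\vol B(\pi(\gamma(s)),\kappa s)\leq\vol B(\gamma(s),2\kappa s)\leq Cs^n
$$
and volume doubling in $M$ show that $\nu$ is bounded, so every ray is tame by Proposition \ref{Prop:tame}. In both cases, by Proposition \ref{Prop:decomposition} and Lemma \ref{Lem:puncture}, $M$ has finitely many ends, and each is compactified by adding one orbifold point.

If $M$ is conformally immersed in $\Sn$, the holonomy is trivial, and so is each $\Gamma_W$. By Lemma \ref{Lem:puncture} the immersion extends to a local diffeomorphism from a closed connected manifold to $\Sn$. This extension is a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:sharp-intr}]
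Note that $\lambda>0$. Start from $\R^n$. Suppose that we have a complete locally conformally flat manifold with $\Ric\geq-\lambda(r)g$, one of whose ends contains an isometric copy of $\{|x|\geq\varrho/2\}\subset\R^n$. Here $\varrho$ can be taken as large as we wish. We modify this end in two stages.

First, for a unit vector $e$, the metric $|e+x/A|^{-2}|dx|^2$ on $\R^n\setminus\{-Ae\}$ is a round cylinder of radius $A$. It converges smoothly to $|dx|^2$ on compact sets as $A\to\infty$. Use it on $\{|x|\geq2\varrho\}$, and interpolate the conformal factors on the shell $\{\varrho\leq|x|\leq2\varrho\}$. On the shell $r$ stays bounded and the curvature tends to zero. Beyond it $\Ric\geq0$. So the curvature bound holds there for large $A$, and the Euclidean end has become two cylindrical ends.

Second, on a far part $\{t\geq0\}$ of one of these ends, replace the metric by $dt^2+f(t)^2g_{\mathbb{S}^{n-1}}$, where
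$$
f''=kf,\qquad f(0)=A,\qquad f'(0)=0.
$$
We have $r\leq t+C$ with $C$ independent of $f$. For $k=k_0:=\lambda(t+C)/(n-1)$, the solution grows at least linearly, so $f'\to\infty$ because $\int t\lambda(t+C)dt=\infty$. Hence there is a smooth $k$, compactly supported in $(0,\infty)$ and with $0\leq k\leq k_0$, for which $f'$ increases from $0$ to exactly $1$. Since $0\leq f'\leq1$, we have $\Ric\geq-(n-1)k\geq-\lambda(r)$. The new metric is locally conformally flat, and this end is Euclidean again.

At each stage, minimizing geodesics from $o$ to unmodified points avoid the region that is changed. So $r$ does not increase at those points, and the curvature bound persists there. Repeat the construction, making the $j$-th modification outside $B(o,j)$. The limit is complete, and it has gained one cylindrical end at each repetition.
\end{proof}

\end{document}
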